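\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimL}{\dim_{\mathrm{L}}}
\newcommand{\ii}{\mathbf{i}}

\title{Assouad type dimensions for self-affine sponges by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the formulae of Fraser and Howroyd for the Assouad and lower dimensions of Bedford--McMullen sponges. Measures and weak tangents are replaced by a single count, in which the digits of an approximate cube are chosen one at a time. The two dimensions are treated together and no separation condition is assumed.
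\end{abstract}

\section{Introduction} \label{intro}

The Assouad and lower dimensions record the fastest and slowest rates at which a set branches between two scales. For the self-affine carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen} they were found by Mackay \cite{mackay} and Fraser \cite{fraser} respectively. The corresponding sets in $\mathbb{R}^d$ are known as \emph{sponges}. Their Hausdorff and box dimensions are due to Kenyon and Peres \cite{kenyonperes}, and their Assouad and lower dimensions to Fraser and Howroyd \cite{fraserhowroyd}. The purpose of this paper is to simplify the proof of the last result.

The argument in \cite{fraserhowroyd} obtains two of the four required inequalities from the scaling of a Bernoulli measure. For the other two it constructs weak tangents and computes the dimension of a product set inside them. The lower dimension then needs a further criterion for tangents, and an approximation argument for the case when the product set lies in the boundary of the unit cube. Howroyd \cite{howroyd} followed this scheme to allow equal contraction ratios and to treat Lalley--Gatzouras sponges. Das, Fishman, Simmons and Urba\'nski \cite{dfsu} had obtained formulae for the latter class under a strong separation hypothesis.

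Our proof has two steps. First, we count the small approximate cubes inside a large one by choosing the missing digits in an order for which each choice contributes exactly one of the branching numbers in the formulae. This works for every pair of scales and gives two of the inequalities. Second, we write down one point at which the count is extremal up to a constant, and which lies well inside its approximate cube. This gives the other two inequalities at once. No result from the literature is used in either step.

\subsection{Assouad dimension and lower dimension} \label{dimension}

Write $B(x,R)$ for an open Euclidean ball, and $N_r(E)$ for the least size of a cover of $E$ by open sets of diameter at most $r$. Let $F \subseteq \mathbb{R}^d$ be non-empty and compact. Its \emph{Assouad dimension} $\dimA F$ is the infimum of those $\alpha \geq 0$ for which there are $C,\rho>0$ with
\[
N_r(B(x,R)\cap F) \ \leq \ C (R/r)^\alpha \qquad (x \in F, \ 0<r<R\leq \rho).
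\]
Its \emph{lower dimension} $\dimL F$ is the supremum of those $\beta \geq 0$ for which there are $C,\rho>0$ with
\[
N_r(B(x,R)\cap F) \ \geq \ C (R/r)^\beta \qquad (x \in F, \ 0<r<R\leq \rho).
\]
Background on both notions can be found in \cite{fraser, fraserbook}.

\subsection{Self-affine sponges} \label{sponges}

Our notation is close to that of \cite{olsen, fraserhowroyd}. Fix integers $1<n_1<\cdots<n_d$ and a set $D \subseteq \prod_{l=1}^d\{0,\dots,n_l-1\}$ with $|D| \geq 2$. We picture $\omega \in D^{\mathbb{N}}$ as an array with $d$ columns, whose $t$th row is $\omega_t=(\omega_{t,1},\dots,\omega_{t,d}) \in D$. Reading column $l$ as an expansion in base $n_l$ gives the point
\[
\tau(\omega) \ = \ \Bigg( \sum_{t=1}^\infty \omega_{t,1}n_1^{-t}, \ \dots, \ \sum_{t=1}^\infty \omega_{t,d}n_d^{-t} \Bigg).
\]
The \emph{Bedford--McMullen sponge} is $K=\tau(D^{\mathbb{N}})$. Equivalently, $K$ is the attractor of the maps $x \mapsto ((x_l+i_l)/n_l)_{l=1}^d$ with $\ii=(i_1,\dots,i_d) \in D$.

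Let $\pi_l \ii=(i_1,\dots,i_l)$ and $D_l=\pi_l D$, so that $D_0$ contains only the empty word $\emptyset$. For $1 \leq l \leq d$, the \emph{branching number} of $(i_1,\dots,i_{l-1}) \in D_{l-1}$ is
\[
N(i_1,\dots,i_{l-1}) \ = \ \#\{ i : (i_1,\dots,i_{l-1},i) \in D_l\} \ \in \ \{1,\dots,|D|\}.
\]
Let $m_l$ and $M_l$ be the minimum and maximum of $N$ on $D_{l-1}$. In particular $m_1=M_1=N(\emptyset)=|D_1|$.

\section{Results} \label{results}

The main result is the following, which is \cite[Theorem 2.1]{fraserhowroyd}.

\begin{thm}[Fraser--Howroyd] \label{mainthm}
Every Bedford--McMullen sponge $K$ as above satisfies
\[
\dimA K \ = \ \sum_{l=1}^d \frac{\log M_l}{\log n_l} \qquad \text{and} \qquad \dimL K \ = \ \sum_{l=1}^d \frac{\log m_l}{\log n_l}.
\]
\end{thm}

Several ingredients of our proof have appeared before. Approximate cubes are standard \cite{mcmullen, kenyonperes, olsen}, and Lemma \ref{count} is the counting counterpart of the measure calculation in \cite{fraserhowroyd}. Words built from long extremal blocks are used in \cite{fraserhowroyd}, where the idea is traced to \cite{fmt}. The boundary case of that paper also inserts a fixed word, in an iterate of the system, to move a tangent into the interior.

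The closest counting arguments are those of Fraser and Yu \cite{fraseryu} for carpets and Huo \cite{huo} for sponges. They compute the Assouad and lower spectra, where the scales are tied by $r=R^{1/\theta}$, and work with approximate squares or cubes in place of balls. Huo treats $d=3$ by cases, according to how the digits at the two scales interlace. He also shows, for every $d$, that the spectra equal the two dimensions when $\theta$ is near $1$, and we use the same range of $\theta$ in Section \ref{attained}. What we add is an order of counting which removes all case distinctions, and a direct passage from cubes to balls which loses only a constant.

For completeness we also recover the companion result \cite[Theorem 2.3]{fraserhowroyd}, which plays no part in the proof of Theorem \ref{mainthm}. The \emph{coordinate uniform measure} is $\mu=\tilde\mu\circ\tau^{-1}$, where under $\tilde\mu$ the rows are independent and equal $\ii \in D$ with probability $\prod_{l=1}^d N(\pi_{l-1}\ii)^{-1}$. The \emph{very strong separation condition} (VSSC) of \cite{olsen} asks that any two distinct elements of $D$ differ by at least $2$ in the first coordinate where they disagree.

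\begin{thm}[Fraser--Howroyd] \label{measurethm}
Under the VSSC there are $C_0,C_1>0$ such that
\[
C_0 \left(\frac{R}{r}\right)^{\dimL K} \ \leq \ \frac{\mu(B(x,R))}{\mu(B(x,r))} \ \leq \ C_1 \left(\frac{R}{r}\right)^{\dimA K} \qquad (x \in K, \ 0<r<R\leq 1).
\]
\end{thm}

\section{Proofs} \label{proofs}

Section \ref{notation} fixes notation and Section \ref{counting} contains the count. The four bounds making up Theorem \ref{mainthm} are proved in pairs in Sections \ref{uniform} and \ref{attained}. Theorem \ref{measurethm} is proved in Section \ref{measureproof}.

\subsection{Notation and approximate cubes} \label{notation}

Write $s_+$ and $s_-$ for the sums in Theorem \ref{mainthm} involving $M_l$ and $m_l$ respectively. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $n_1,\dots,n_d$ and $D$.

For $r \in (0,1]$ put $k_l(r)=\lfloor \log(1/r)/\log n_l \rfloor$. Then
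\[
k_1(r) \geq \cdots \geq k_d(r) \qquad \text{and} \qquad r \ \leq \ n_l^{-k_l(r)} \ < \ n_l r.
\]
The approximate cube, or \emph{$r$-cube}, containing $\omega$ is
\[
Q(\omega,r) \ = \ \{\omega' \in D^{\mathbb{N}} : \omega'_{t,l}=\omega_{t,l} \text{ whenever } t \leq k_l(r)\}.
\]
The $r$-cubes partition $D^{\mathbb{N}}$, and the partition is refined as $r$ decreases. The digits specified by an $r$-cube $Q$ determine a closed box containing $\tau(Q)$ in the grid with side lengths $n_l^{-k_l(r)}$, and different $r$-cubes determine different boxes. With $\lambda=n_d\sqrt{d}$, the bounds on the side lengths give two facts.
\begin{itemize}
\item[(G1)] If $Q$ is an $r$-cube, then $\tau(Q)$ has diameter less than $\lambda r$.
\item[(G2)] A set of diameter at most $2r$ meets $\tau(Q)$ for at most $4^d$ of the $r$-cubes $Q$.
\end{itemize}
For $0<r\leq R\leq 1$ and an $R$-cube $Q$, let $\#(Q,r)$ be the number of $r$-cubes contained in $Q$. By (G1) and (G2),
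\begin{equation} \label{cover}
N_r(\tau(Q)) \ \asymp \ \#(Q,r).
\end{equation}
The rows in which column $l$ is specified at scale $r$ but not at scale $R$ form the \emph{window}
\[
J_l \ = \ \{ t \in \mathbb{N} : k_l(R) < t \leq k_l(r)\}.
\]
Its size is within $1$ of $\log(R/r)/\log n_l$. Hence, for any $b_1,\dots,b_d \in \{1,\dots,|D|\}$,
\begin{equation} \label{power}
\prod_{l=1}^d b_l^{|J_l|} \ \asymp \ (R/r)^{\sum_{l=1}^d \log b_l/\log n_l}.
\end{equation}

\subsection{Counting approximate cubes} \label{counting}

\begin{lma} \label{count}
Let $0<r\leq R\leq 1$ and $Q=Q(\omega,R)$. Then
\begin{equation} \label{bounds}
\prod_{l=1}^d m_l^{|J_l|} \ \leq \ \#(Q,r) \ \leq \ \prod_{l=1}^d M_l^{|J_l|}.
\end{equation}
If the windows $J_1,\dots,J_d$ are pairwise disjoint, then
\begin{equation} \label{exact}
\#(Q,r) \ = \ \prod_{l=1}^d \prod_{t \in J_l} N(\pi_{l-1}\omega_t).
\end{equation}
\end{lma}

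\begin{proof}
To select an $r$-cube in $Q$ is to fill in the positions $(t,l)$ with $t \in J_l$, subject only to each row being extendable to an element of $D$. Fill them in one at a time, first those in column $1$, then those in column $2$, and so on.

When we reach $(t,l)$, the known entries of row $t$ are exactly the first $l-1$. Indeed, for $j<l$ we have $t \leq k_l(r) \leq k_j(r)$, so $(t,j)$ is specified by $Q$ or has already been filled. For $j \geq l$ we have $t>k_l(R) \geq k_j(R)$, so $(t,j)$ is not specified by $Q$, and it has not yet been filled. The number of choices at $(t,l)$ is therefore the branching number of the $l-1$ known entries. This lies between $m_l$ and $M_l$, which proves \eqref{bounds}.

If the windows are disjoint, then $(t,l)$ is the only position to be filled in row $t$. The known entries are then those of $\omega_t$, whatever choices were made earlier, and \eqref{exact} follows.
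\end{proof}

\subsection{Upper bound for Assouad dimension and lower bound for lower dimension} \label{uniform}

By \eqref{cover}, \eqref{power} and \eqref{bounds}, every $R$-cube $Q$ satisfies
\[
(R/r)^{s_-} \ \lesssim \ N_r(\tau(Q)) \ \lesssim \ (R/r)^{s_+} \qquad (0<r\leq R\leq 1).
\]
Let $x=\tau(\omega)$ and $0<r<R\leq 1$. By (G2), the set $B(x,R)\cap K$ is covered by the images of at most $4^d$ of the $R$-cubes. By (G1), it contains $\tau(Q(\omega,R/\lambda))$. Therefore
\[
(R/r)^{s_-} \ \lesssim \ N_r(B(x,R)\cap K) \ \lesssim \ (R/r)^{s_+},
\]
where for $r>R/\lambda$ the first inequality holds simply because the covering number is at least $1$. Thus $\dimA K \leq s_+$ and $\dimL K \geq s_-$.

\subsection{Lower bound for Assouad dimension and upper bound for lower dimension} \label{attained}

The next proposition completes the proof of Theorem \ref{mainthm}, since its elements $\ii(l)$ can be chosen to make $s=s_+$, and can also be chosen to make $s=s_-$.

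\begin{prop} \label{anychoice}
Let $\ii(1),\dots,\ii(d) \in D$ be arbitrary, and put $b_l=N(\pi_{l-1}\ii(l))$ and $s=\sum_{l=1}^d \log b_l/\log n_l$. Then $\dimL K \leq s \leq \dimA K$.
\end{prop}

\begin{proof}
As the $n_l$ are strictly increasing, we can fix $\theta \in (0,1)$ with $\log n_{l-1} \leq \theta \log n_l$ for $2 \leq l \leq d$. Let $r=R^{1/\theta}$. Then $k_l(r) \leq k_{l-1}(R)$, so the windows are pairwise disjoint. Take $R$ small enough that each window has at least $q=|D|$ rows, and choose $\omega \in D^{\mathbb{N}}$ as follows:
\begin{quote}
for each $l$, the first $q$ rows in $J_l$ list all the elements of $D$, and the remaining rows in $J_l$ equal $\ii(l)$.
\end{quote}
Rows outside the windows are arbitrary. Put $Q=Q(\omega,R)$ and $x=\tau(\omega)$. For each $l$, all but at most $q$ of the factors $N(\pi_{l-1}\omega_t)$ in \eqref{exact} equal $b_l$, and all of them lie between $1$ and $q$. So \eqref{cover} and \eqref{power} give
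\begin{equation} \label{size}
N_r(\tau(Q)) \ \asymp \ (R/r)^s.
\end{equation}

We claim that, with $\delta=n_d^{-q}$,
\begin{equation} \label{sandwich}
B(x,\delta R)\cap K \ \subseteq \ \tau(Q) \ \subseteq \ B(x,\lambda R)\cap K.
\end{equation}
The second inclusion follows from (G1). For the first, suppose that $|\tau(\omega')-x|<\delta R$. Fix $l$ and write $k=k_l(R)$. We must show that $\omega'$ and $\omega$ share the first $k$ entries of column $l$. This is clear if all elements of $D$ have the same $l$th coordinate. Otherwise, since rows $k+1,\dots,k+q$ list $D$, the digits $\omega_{k+1,l},\dots,\omega_{k+q,l}$ are not all $0$ and are not all $n_l-1$. Hence $x_l$ is at distance at least $n_l^{-k-q} \geq \delta R$ from both ends of the interval of length $n_l^{-k}$ determined by $\omega_{1,l},\dots,\omega_{k,l}$. The $l$th coordinate of $\tau(\omega')$ is thus interior to this interval, so each of its expansions in base $n_l$ begins with those $k$ digits. This proves the claim.

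Together, \eqref{size} and \eqref{sandwich} yield
\[
N_r(B(x,\delta R)\cap K) \ \lesssim \ (R/r)^s \ \lesssim \ N_r(B(x,\lambda R)\cap K).
\]
As $R \to 0$ we have $R/r \to \infty$, while $\delta$ and $\lambda$ stay fixed. The first inequality therefore excludes every $\beta>s$ in the definition of $\dimL K$, and the second excludes every $\alpha<s$ in the definition of $\dimA K$.
\end{proof}

\subsection{Sharpness of the coordinate uniform measure} \label{measureproof}

We prove Theorem \ref{measurethm} essentially as in \cite{fraserhowroyd}, including the comparison of balls and cubes which is quoted there from \cite{olsen}. Under $\tilde\mu$ each row is generated from left to right, each entry being uniform among its possible values. An approximate cube specifies an initial segment of each row, so
\[
\frac{\tilde\mu(Q(\omega,R))}{\tilde\mu(Q(\omega,r))} \ = \ \prod_{l=1}^d \prod_{t \in J_l} N(\pi_{l-1}\omega_t) \qquad (0<r\leq R\leq 1).
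\]
By \eqref{power}, this ratio is $\gtrsim (R/r)^{s_-}$ and $\lesssim (R/r)^{s_+}$. In particular $\tilde\mu(Q(\omega,R/\lambda)) \asymp \tilde\mu(Q(\omega,R))$, so it is enough to show that
\[
Q(\omega,R/\lambda) \ \subseteq \ \tau^{-1}\big(B(\tau(\omega),R)\big) \ \subseteq \ Q(\omega,R).
\]
The first inclusion follows from (G1). For the second, let $\omega' \notin Q(\omega,R)$. Among the positions $(t,l)$ with $t \leq k_l(R)$ where $\omega'$ and $\omega$ differ, minimise first $l$ and then $t$. Since $t \leq k_j(R)$ for all $j<l$, the rows $\omega_t$ and $\omega'_t$ first disagree in coordinate $l$, and the VSSC gives $|\omega_{t,l}-\omega'_{t,l}| \geq 2$. The $l$th coordinates of $\tau(\omega)$ and $\tau(\omega')$ then differ by at least $2n_l^{-t}-n_l^{-t} \geq R$. \qed

\section{Further discussion and examples} \label{discussion}

We finish by illustrating the two steps of the proof and noting that it also covers equal bases.

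\subsection{Worked example}

Take $(n_1,n_2,n_3)=(2,3,4)$ and
\[
D \ = \ \{(0,0,0),\ (0,1,0),\ (1,2,1),\ (1,2,3)\}.
\]
Here $M_1=M_2=M_3=m_1=2$ and $m_2=m_3=1$, so $\dimA K=3/2+\log 2/\log 3$ and $\dimL K=1$. No single element of $D$ attains both $M_2$ and $M_3$. For $R=2^{-200}$ and $r=2^{-250}$ the array is shown below, where $\bullet$ marks entries specified by the $R$-cube and $\circ$ marks entries to be filled in.
\[
\begin{array}{rc|ccc}
 & \text{rows} & l=1 & l=2 & l=3 \\ \hline
 & 1\text{--}100 & \bullet & \bullet & \bullet \\
J_3: & 101\text{--}125 & \bullet & \bullet & \circ \\
 & 126 & \bullet & \bullet & \\
J_2: & 127\text{--}157 & \bullet & \circ & \\
 & 158\text{--}200 & \bullet & & \\
J_1: & 201\text{--}250 & \circ & &
\end{array}
\]
Using the row $(1,2,1)$ throughout $J_3$ and $(0,0,0)$ throughout $J_2$ gives $\#(Q,r)=2^{25+31+50}$. Exchanging these two rows gives $\#(Q,r)=2^{50}$. These are the two extremes in \eqref{bounds}. The maxima and minima in Theorem \ref{mainthm} are taken separately for each $l$ because the windows occupy different rows.

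\subsection{Why cubes must be compared with balls}

The first inclusion in \eqref{sandwich} is needed because a cube with few subcubes could have crowded neighbours. For general sets of digit sequences this does affect the answer. The binary sequences starting with $0$, together with the single sequence $1000\ldots$, code the interval $[0,1/2]$, whose lower dimension is $1$. Yet the cube of sequences starting with $1$ has just one subcube at every finer scale. For sponges, listing $D$ at the start of each window keeps the neighbours out of the ball.

\subsection{Sponges without strictly increasing $(n_l)$}

Suppose only that $1<n_1\leq\cdots\leq n_d$, and let $\bar n_1<\cdots<\bar n_e$ be the distinct values. Merge the coordinates with base $\bar n_l$ into one column with vector entries, and define $k_l$, $D_l$, $N$, $m_l$ and $M_l$ for these $e$ columns. Lemma \ref{count} and its proof are unchanged, and the windows can again be made disjoint. The geometric statements (G1), (G2) and \eqref{sandwich} were proved one real coordinate at a time, so they are also unaffected. We obtain
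\[
\dimA K \ = \ \sum_{l=1}^e \frac{\log M_l}{\log \bar n_l} \qquad \text{and} \qquad \dimL K \ = \ \sum_{l=1}^e \frac{\log m_l}{\log \bar n_l},
\]
which are Howroyd's formulae \cite[Theorem 2.1]{howroyd}.

\begin{thebibliography}{99}

\bibitem{bedford}
T.~Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}, PhD thesis, University of Warwick, (1984).

\bibitem{dfsu}
T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski. Badly approximable points on self-affine sponges and the lower Assouad dimension, \emph{Ergodic Theory Dynam. Systems}, \textbf{39}, (2019); arXiv:1608.03225.

\bibitem{fraser}
J.~M.~Fraser. Assouad type dimensions and homogeneity of fractals, \emph{Trans. Amer. Math. Soc.}, \textbf{366}, (2014), 6687--6733.

\bibitem{fraserbook}
J.~M.~Fraser. \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, (2021).

\bibitem{fraserhowroyd}
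J.~M.~Fraser and D.~C.~Howroyd. Assouad type dimensions for self-affine sponges, \emph{Ann. Acad. Sci. Fenn. Math.}, \textbf{42}, (2017), 149--174; arXiv:1508.03393.

\bibitem{fmt}
J.~M.~Fraser, J.~J.~Miao and S.~Troscheit. The Assouad dimension of randomly generated fractals, \emph{Ergodic Theory Dynam. Systems}, \textbf{38}, (2018), 982--1011.

\bibitem{fraseryu}
J.~M.~Fraser and H.~Yu. Assouad type spectra for some fractal families, \emph{Indiana Univ. Math. J.}, \textbf{67}, (2018); arXiv:1611.08857.

\bibitem{howroyd}
D.~C.~Howroyd. Assouad type dimensions for self-affine sponges with a weak coordinate ordering condition, \emph{J. Fractal Geom.}, \textbf{6}, (2019); arXiv:1610.04031.

\bibitem{huo}
Q.~Huo. Assouad type spectra for some self-affine sponges, \emph{J. Fractal Geom.}, \textbf{13}, (2026), 87--112; arXiv:2507.22698.

\bibitem{kenyonperes}
R.~Kenyon and Y.~Peres. Measures of full dimension on affine-invariant sets, \emph{Ergodic Theory Dynam. Systems}, \textbf{16}, (1996), 307--323.

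\bibitem{mackay}
J.~M.~Mackay. Assouad dimension of self-affine carpets, \emph{Conform. Geom. Dyn.}, \textbf{15}, (2011), 177--187.

\bibitem{mcmullen}
C.~McMullen. The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.}, \textbf{96}, (1984), 1--9.

\bibitem{olsen}
L.~Olsen. Self-affine multifractal Sierpinski sponges in $\mathbb{R}^d$, \emph{Pacific J. Math.}, \textbf{183}, (1998), 143--199.

\end{thebibliography}

\end{document}
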